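\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thmI}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\Qtr}{\Q^{\mathrm{tr}}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rd}{rd}

\title[One quartic form, infinitely many fields]{One quartic form can be universal\\ over infinitely many totally real fields}
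\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the lifting problem for universal forms of every even degree $m\ge4$. A family of totally real number fields has a common universal form of degree $m$ if and only if its root discriminants are bounded, and the form can then be chosen with rational integer coefficients and $6m+8$ variables. The same construction gives forms that are universal over the field of all totally real numbers and over a comeager set of totally real fields.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's solution of Waring's problem shows that, for every even $m$, a sum of sufficiently many $m$th powers represents all positive integers. This universality does not survive an extension of the field. Siegel \cite{Si45} proved that for even $m\ge4$, every totally real number field other than $\Q$ contains a totally positive integer that is not a sum of $m$th powers of integers. One is therefore led to ask whether some other form of degree $m$ remains universal as the field grows.

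To fix the terminology, let $K$ be a totally real field of algebraic numbers, of finite or infinite degree. Let $\co_K$ be its ring of integers and $\co_K^+$ the set of totally positive elements of $\co_K$. A \emph{form over $K$} is a homogeneous polynomial $F\in\co_K[X_1,\dots,X_n]$. It is \emph{positive definite} if $\sigma F$ is positive on $\R^n\setminus\{0\}$ for every embedding $\sigma\colon K\hookrightarrow\R$. It is \emph{universal over $K$} if it is positive definite and $\co_K^+\subset F(\co_K^n)$. The \emph{lifting problem} asks over which fields a form with coefficients in a smaller field, above all in $\Q$, can be universal. In particular, can a single form be universal over infinitely many number fields?

For quadratic forms, Kala and Yatsyna \cite{KY21} showed that $\Q(\sqrt5)$ is the only real quadratic field having a universal form with coefficients in $\Z$. They later proved that a given quadratic form is universal over only finitely many fields of each degree \cite{KY23}. Kala, Kim and Lee \cite{KKL} obtained the same finiteness with only the field of coefficients fixed.

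Less is known for $m\ge4$. Kala and Prakash \cite{KP} proved that every totally real number field has a universal form of degree $m$, and pointed out that the analogues of other results on quadratic forms remain largely open. The work closest to ours is that of Prakash \cite{Pra}, who showed that a given form of degree $m$ is universal over only finitely many totally real extensions \emph{of each degree}. This leaves open whether the restriction on the degree is needed. We show that it is, and we determine exactly which families of fields share a universal form. For a number field $K$ of degree $d$ and discriminant $\Delta_K$, write $\rd_K=|\Delta_K|^{1/d}$.

\begin{thmI}[see Theorems \ref{thm:lift} and \ref{thm:converse}]\label{TI:lifting}
Let $m\ge4$ be even, and let $\mathcal K$ be a family of totally real number fields. The following are equivalent.
\begin{enumerate}
\item Some form of degree $m$ in $6m+8$ variables with coefficients in $\Z$ is universal over every $K\in\mathcal K$.
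\item Some form of degree $m$ over a common subfield of the members of $\mathcal K$ is universal over every $K\in\mathcal K$.
\item The root discriminants $\rd_K$, $K\in\mathcal K$, are bounded.
\end{enumerate}
\end{thmI}

Taking $\mathcal K=\{K\}$, we see that \emph{every} totally real number field has a universal form of degree $m$ with coefficients in $\Z$. Taking a class field tower, we get one quartic form in $32$ variables over $\Z$ that is universal over infinitely many number fields. The result of \cite{KY21} quoted above shows that Theorem \ref{TI:lifting} is false for $m=2$.

Prakash \cite{Pra} also proved that a field of infinite degree with the Northcott property has no universal form of degree $m$, extending the quadratic case of Daans, Kala and Man \cite{DKM}. As far as we know, no field of infinite degree was known to have a universal form of degree $m\ge4$. It turns out that most fields have one. Let $\Qtr$ be the field of all totally real numbers and $\mathcal X$ the set of its subfields. We give $\mathcal X$ the \emph{constructible topology}, whose basic open sets prescribe, for finitely many numbers, whether they lie in the field.

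\begin{thmI}[see Theorem \ref{thm:generic}]\label{TI:generic}
For every even $m\ge4$ there is a form of degree $m$ in $6m+8$ variables with coefficients in $\Z$ that is universal over $\Qtr$ and over every field in a comeager subset of $\mathcal X$.
\end{thmI}

Daans, Kala, Man, Widmer and Yatsyna \cite[Theorem 1]{DKMWY} proved that the fields with a universal \emph{quadratic} form make up a meager subset of $\mathcal X$. Hence, for a comeager set of fields, $2$ is the only positive even degree in which there is no universal form.

Both existence results come from one construction (Theorem \ref{thm:criterion}). Our forms have the shape
\[
P(z)+M\,\|z\|^{m-4}\sum_j q_j(z)^2,
\]
where $P$ is an indefinite form of degree $m$ and the $q_j$ are quadratic forms. Being indefinite, $P$ represents a given $\alpha\in\co_K^+$ easily. The equations $q_j=0$ encode a sum of squares certificate for the positivity of $P$, so the whole form is definite when $M$ is large. The difficulty is that such a certificate is an identity of degree $m$, and it must be expressed by equations of degree $2$ in integral unknowns. We do this by expanding all the numbers involved in powers of two coprime integers of size about $\alpha^{1/m}$.

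Section \ref{sect:rich} introduces the two hypotheses on the field that the construction needs, together with these expansions. The forms are built in Section \ref{sect:forms}. In Section \ref{sect:numberfields} we verify the hypotheses for number fields, with constants that depend on the root discriminant but not on the degree. Section \ref{sect:converse} proves that the root discriminant has to be bounded, and Section \ref{sect:infinite} treats fields of infinite degree.

\section{Rich fields and expansions in coprime integers}\label{sect:rich}

For a totally real number field $E$ of degree $d$, we identify $E_\R=E\otimes_\Q\R$ with $\R^d$, the coordinates being indexed by the embeddings $\sigma$ of $E$. Products, absolute values, positive roots and the inequalities $\preceq$, $\prec$ are understood coordinatewise. We put
\[
\Tr x=\sum_\sigma x_\sigma,\qquad \Nm x=\prod_\sigma x_\sigma,\qquad [x]=|\Nm x|^{1/d}.
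\]
The inequalities and the number $[x]$ do not change when $E$ is replaced by a totally real finite extension. They therefore make sense on $K_\R=\bigcup_E E_\R$ for every totally real field $K$, where $E$ runs through the number fields in $K$. Note that $[x]\ge1$ for every nonzero $x\in\co_K$.

\begin{dfn}\label{dfn:rich}
Let $R$ be a positive integer. A totally real field $K$ is \emph{$R$-rich} if the following two conditions hold.
\begin{itemize}
\item[(C)] For all $t,\ell\in K_\R$ with $\ell\succ0$ and $[\ell]\ge R$, there is $x\in\co_K$ with $|x-t|\preceq\ell$.
\item[(S)] For every $\gamma\in\co_K^+$, the number $R\gamma$ is a sum of eight squares in $\co_K$.
\end{itemize}
\end{dfn}

Condition (C) gives a division with remainder, and hence expansions with small digits.

\begin{lem}\label{lem:digits}
Let $K$ be $R$-rich and $a\in\co_K^+$. There is $b\in\co_K$ with $b\equiv1\pmod a$ and $|b|\preceq Ra$. For any such $b$, any $n\ge1$ and any real $T\ge0$, every $\gamma\in\co_K$ with $|\gamma|\preceq Ta^n$ can be written as
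\[
\gamma=\sum_{j=0}^{n-1}c_j\,a^{n-1-j}b^j,\qquad c_j\in\co_K,\quad |c_j|\preceq(T+nR^n)\,a.
\]
\end{lem}

\begin{proof}
Apply (C) with $t=\gamma/a$ and $\ell=R$. This shows that every $\gamma\in\co_K$ is congruent modulo $a$ to an element $c=\gamma-ax$ with $|c|\preceq Ra$. For $\gamma=1$ we obtain $b$.

We prove the second claim by induction on $n$. For $n=1$ take $c_0=\gamma$. For $n\ge2$ choose $c_{n-1}\equiv\gamma\pmod a$ with $|c_{n-1}|\preceq Ra$. As $b\equiv1\pmod a$, the number $\gamma'=(\gamma-c_{n-1}b^{n-1})/a$ lies in $\co_K$, and $|\gamma'|\preceq(T+R^n)a^{n-1}$. The induction hypothesis for $\gamma'$ provides $c_0,\dots,c_{n-2}$, since $T+R^n+(n-1)R^{n-1}\le T+nR^n$.
\end{proof}

\section{Universal forms over rich fields}\label{sect:forms}

\begin{thm}\label{thm:criterion}
Let $m\ge4$ be even and $R\ge1$ an integer. There is a positive definite form $F_{m,R}$ of degree $m$ in $6m+8$ variables with coefficients in $\Z$ that is universal over every $R$-rich field.
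\end{thm}

\begin{proof}
Write $m=2k$ and $D=(3R)^m+1$. Let $z$ be the tuple of the $6m+8$ variables
\[
a,\quad b,\quad c_0,\dots,c_{m-1},\quad u_{ij}\ \ (1\le i\le8,\ 0\le j\le k-1),\quad h_0,\dots,h_{m-3},\quad w_1,\dots,w_8.
\]
Using two auxiliary variables $X,Y$, define
\begin{align*}
A&=a\sum_{j=0}^{m-2}c_jX^{m-2-j}Y^j+bc_{m-1}Y^{m-2},&
U_i&=\sum_{j=0}^{k-1}u_{ij}X^{k-1-j}Y^j,\\
G&=RD\,A-Ra^2X^{m-2}-\sum_{i=1}^8U_i^2,&
H&=\sum_{j=0}^{m-3}h_jX^{m-3-j}Y^j.
\end{align*}
The polynomial $G-(bX-aY)H$ is homogeneous of degree $m-2$ in $X,Y$ and of degree $2$ in $z$. So there are quadratic forms $q_0,\dots,q_{m-2}\in\Z[z]$ with
\begin{equation}\label{eq:qj}
G-(bX-aY)H=\sum_{j=0}^{m-2}q_j(z)\,X^{m-2-j}Y^j.
\end{equation}
For a positive integer $B=B(m,R)$ to be chosen below, put
\begin{align*}
q_{m-1}(z)&=R\Bigl(Ba^2-b^2-\sum_jc_j^2-\sum_{i,j}u_{ij}^2-\sum_jh_j^2\Bigr)-\sum_{i=1}^8w_i^2,\\
P(z)&=A(a,b)=\sum_{j=0}^{m-1}c_j\,a^{m-1-j}b^j.
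\end{align*}
Our form is
\[
F_{m,R}=P+M\,\|z\|^{m-4}\sum_{j=0}^{m-1}q_j^2,
\]
where $\|z\|$ is the Euclidean norm and $M$ is a large positive integer. Since $m-4$ is even, this is a form of degree $m$ with coefficients in $\Z$.

\emph{Definiteness.} Substituting $(X,Y)=(a,b)$ in \eqref{eq:qj} gives the identity
\begin{equation}\label{eq:certificate}
RD\,P=Ra^m+\sum_{i=1}^8U_i(a,b)^2+\sum_{j=0}^{m-2}q_j\,a^{m-2-j}b^j.
\end{equation}
Let $z\ne0$ be a real common zero of $q_0,\dots,q_{m-1}$. Then $a\neq0$, because $q_{m-1}$ is negative definite on the hyperplane $a=0$. Hence $P(z)>0$ by \eqref{eq:certificate}.

We now argue as in Finsler's lemma. On the compact set where $\|z\|=1$ and $P(z)\le0$, the function $\sum_jq_j^2$ has no zero, so it is bounded below by a positive constant. Thus $F_{m,R}>0$ on this set once $M$ is large in terms of $m$, $R$ and $B$. On the rest of the unit sphere we have $F_{m,R}\ge P>0$.

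\emph{Universality.} Let $K$ be $R$-rich and $\alpha\in\co_K^+$. It suffices to give the variables values in $\co_K$ for which $P=\alpha$ and all the $q_j$ vanish. Below, $T_1,T_2,T_3$ depend only on $m$ and $R$.

The element $s=\alpha^{1/m}\in K_\R$ satisfies $[s]\ge1$. By (C) there is $a\in\co_K$ with $|a-2Rs|\preceq Rs$. Then $s\preceq a\preceq3Rs$, so $a\in\co_K^+$ and
\[
\alpha\preceq a^m\prec D\alpha.
\]
By (S) we can write
\[
R(D\alpha-a^m)=\beta_1^2+\dots+\beta_8^2,\qquad\beta_i\in\co_K,
\]
and necessarily $|\beta_i|\preceq\sqrt{RD}\,a^k$. Take $b$ from Lemma \ref{lem:digits}, and apply that lemma to $\alpha$ with $n=m$ and to each $\beta_i$ with $n=k$. We get $c_j,u_{ij}\in\co_K$ with
\[
P=\alpha,\qquad U_i(a,b)=\beta_i,\qquad |b|,|c_j|,|u_{ij}|\preceq T_1a,
\]
where $T_1=\sqrt{RD}+mR^m$.

With these values, $G=\sum_jg_jX^{m-2-j}Y^j$ is a binary form over $\co_K$, and
\[
G(a,b)=RD\alpha-Ra^m-\sum_i\beta_i^2=0.
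\]
Each $g_j$ is the value of a fixed quadratic form at $a$, $b$ and the digits just chosen, so $|g_j|\preceq T_2a^2$. As $a\ne0$ and $G(a,b)=0$, there are $h_0,\dots,h_{m-3}\in K$ with $G=(bX-aY)H$. The numbers $a$ and $b$ generate the unit ideal. Hence Gauss's lemma, applied in a number field containing all the numbers involved, shows that $h_j\in\co_K$. We have now arranged that $q_0=\dots=q_{m-2}=0$.

Put $h_{m-2}=0$. Comparing coefficients gives $h_{j-1}=(bh_j-g_j)/a$, and so
\[
|h_{j-1}|\preceq R|h_j|+T_2a\qquad(1\le j\le m-2).
\]
By descending induction, $|h_j|\preceq T_3a$ for all $j$, where $T_3=mR^mT_2$.

Fix an integer $B\ge6m\max(T_1,T_3)^2$; it depends only on $m$ and $R$. In the bracket defining $q_{m-1}$ we subtract $6m-1$ squares from $Ba^2$, so the value of the bracket lies in $\co_K^+$. A second application of (S) gives $w_1,\dots,w_8\in\co_K$ with $q_{m-1}=0$.
\end{proof}

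\begin{rmk}
The number of variables is optimal up to a constant factor. A totally real number field of degree $d$ has $\gg T^d$ totally positive integers $\alpha\preceq T$. A positive definite form of degree $m$ in $n$ variables represents $\ll T^{nd/m}$ of them. Hence a universal form has $n\ge m$.
\end{rmk}

\begin{ques}
What is the least number of variables of a form of even degree $m\ge4$ that is universal over infinitely many totally real number fields?
\end{ques}

\section{Number fields of bounded root discriminant}\label{sect:numberfields}

In this section $K$ is a totally real number field of degree $d$, with discriminant $\Delta$ and different $\fd$. We write $\ee(t)=e^{2\pi it}$, and extend $\Tr$ and $\Nm$ to $\C^d$. The methods are classical, but every constant has to be kept of the shape $C^d$. The next lemma is responsible for this.

\begin{lem}\label{lem:sum}
Let $f$ be a Schwartz function on $\R^n$, and let $\kappa,\lambda_0>0$. There is $C=C(f,\kappa,\lambda_0)$ with the following property. If $d\ge1$, $\lambda\ge\lambda_0$, and $\Lambda\subset(\R^n)^d$ is a lattice whose nonzero points satisfy $\prod_\sigma\|x_\sigma\|\ge\lambda^d$, then
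\[
\sum_{0\ne x\in\Lambda}\ \prod_\sigma|f(x_\sigma)|\le(C\lambda^{-\kappa})^d.
\]
\end{lem}

\begin{proof}
Tile $\R^n$ by congruent cubes of diameter less than $\lambda_0$. A product of $d$ such cubes contains at most one point of $\Lambda$, as the difference of two would violate the hypothesis. Put $g(x)=\|x\|^\kappa|f(x)|$. Each term of the sum is at most $\lambda^{-\kappa d}\prod_\sigma g(x_\sigma)$. So we may take for $C$ the sum, over all the cubes, of the supremum of $g$ on the cube.
\end{proof}

\begin{prp}\label{prp:covering}
There is an absolute constant $C_1$ such that $K$ satisfies \textup{(C)} whenever $R\ge C_1\rd_K$.
\end{prp}

\begin{proof}
Fix a smooth function $\varphi$ supported in $[-1,1]$ with $\int\varphi=1$. Poisson summation gives
\[
\sum_{x\in\co_K}\prod_\sigma\varphi\Bigl(\frac{x_\sigma-t_\sigma}{\ell_\sigma}\Bigr)
=\frac{\Nm\ell}{\sqrt\Delta}\Bigl(1+\sum_{0\ne\delta\in\fd^{-1}}\ee(-\Tr\delta t)\prod_\sigma\widehat\varphi(\ell_\sigma\delta_\sigma)\Bigr).
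\]
For $0\ne\delta\in\fd^{-1}$ we have $|\Nm\delta|\ge1/\Delta$, and so $[\ell\delta]\ge R/\rd_K\ge C_1$. Take $C_1>\max(1,C(\widehat\varphi,1,1))$. By Lemma \ref{lem:sum}, the sum over $\delta$ has absolute value less than $1$. Hence the left side is nonzero, and some $x\in\co_K$ satisfies $|x-t|\preceq\ell$.
\end{proof}

For (S) we use the root lattice $E_8\subset\frac12\Z^8$. Equip $K^8$ with the quadratic form $Q(v)=\frac12\,v\cdot v$, and let $L_0=E_8\otimes_\Z\co_K$. Every lattice $L\subset K^8$ in the genus of $L_0$ satisfies $Q(L)\subset\co_K$ and is self-dual for $v\cdot w$. Thus $L$ has covolume $\Delta^4$ in $(\R^8)^d$, and its dual for $\Tr(v\cdot w)$ is $\fd^{-1}L$. For $z=x+iy\in\C^d$ with $y\succ0$, put
\[
\theta_L(z)=\sum_{v\in L}\ee\bigl(\Tr zQ(v)\bigr)=1+\sum_{\gamma\in\co_K^+}r_L(\gamma)\,\ee(\Tr\gamma z).
\]
We compare $r_{L_0}$ with its average over the genus, following Hecke and Siegel. Explicit results on the representation of integers of large norm by general lattices can be found in \cite{KMVY}. For $L_0$ we give a direct argument that is uniform in $d$.

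\begin{lem}\label{lem:theta}
For every $\rho\ge1$ there is $C_2=C_2(\rho)$ such that, if $\rd_K\le\rho$ and $L$ is in the genus of $L_0$, then
\[
(\Nm y)^2\,|\theta_L(z)-\theta_{L_0}(z)|\le C_2^d\qquad\text{for all }z.
\]
\end{lem}

\begin{proof}
Let $C$ be the constant of Lemma \ref{lem:sum} for $f(v)=e^{-\pi\|v\|^2}$ on $\R^8$, with $\kappa=4$ and $\lambda_0=1/(2\rho)$. We show that $(\Nm y)^2\theta_L(z)$ lies within $C^d$ of a number independent of $L$. Then $C_2=2C$ works.

The points $(qz-p)/\sqrt y$, with $q\in\co_K$ and $p\in\fd^{-1}$, form a lattice of covolume $1$ in $\C^d$. By Minkowski's theorem, there is $(q,p)\ne(0,0)$ with
\begin{equation}\label{eq:dirichlet}
|qz-p|\preceq2\sqrt y.
\end{equation}

Suppose first that $q=0$. Then $[p]\ge1/\rho$, so $\lambda=[y]^{1/2}$ is at least $\lambda_0$. For $0\neq v\in L$ we have $\Nm Q(v)\ge1$. Hence Lemma \ref{lem:sum} applies to $\sqrt y\,L$ and gives $|\theta_L(z)-1|\le C^d(\Nm y)^{-2}$.

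Now let $q\ne0$. Put $\xi=p/q$, $\tau=z-\xi$ and $\fq=\{c\in\co_K: c\xi\in\fd^{-1}\}$. As $q\in\fq$, we have $\Nm\fq\le|\Nm q|$. The function $\ee(\Tr\xi Q(v))$ on $L$ is periodic modulo $\fq L$. Poisson summation on each coset of $\fq L$ gives
\begin{equation}\label{eq:poisson}
\theta_L(z)=\frac{1}{\Delta^4(\Nm\fq)^8(\Nm\tau)^4}\sum_{w\in(\fq\fd)^{-1}L}S_L(w)\,\ee\bigl(-\Tr(Q(w)/\tau)\bigr),
\end{equation}
where
\[
S_L(w)=\sum_{u\in L/\fq L}\ee\bigl(\Tr(\xi Q(u)+u\cdot w)\bigr).
\]
The sum $S_L(0)$ depends only on the completions of $L$. So the term $w=0$ of \eqref{eq:poisson} is the same for all $L$ in the genus.

For $u'\in L$, the character $u\mapsto\ee(\Tr(\xi\,u\cdot u'))$ of $L/\fq L$ is trivial exactly when $\xi u'\in\fd^{-1}L$, that is, when $u'\in\fq L$. Expanding $|S_L(w)|^2$ therefore gives $|S_L(w)|^2=|L/\fq L|=(\Nm\fq)^8$. Put
\[
y'=\operatorname{Im}(-1/\tau)=y/|\tau|^2,\qquad
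\lambda^d=\frac{(\Nm y')^{1/2}}{\Delta\Nm\fq}.
\]
By \eqref{eq:dirichlet},
\[
\lambda^d\ge\frac{(\Nm y)^{1/2}}{\Delta\,|\Nm(qz-p)|}\ge(2\rho)^{-d}.
\]
For $0\ne w\in(\fq\fd)^{-1}L$ we have $\Nm Q(w)\ge(\Delta\Nm\fq)^{-2}$, so Lemma \ref{lem:sum} applies to $\sqrt{y'}\,(\fq\fd)^{-1}L$ with this $\lambda$. The terms $w\ne0$ thus contribute to $(\Nm y)^2\theta_L(z)$ at most
\[
\lambda^{4d}\sum_{w\ne0}\prod_\sigma e^{-\pi y'_\sigma\|w_\sigma\|^2}\le C^d
\]
in absolute value.
\end{proof}

\begin{prp}\label{prp:squares}
For every $\rho\ge1$ there is $C_3=C_3(\rho)$ with the following property. If $\rd_K\le\rho$, $\gamma\in\co_K^+$ and $[\gamma]>C_3$, then $8\gamma$ is a sum of eight squares in $\co_K$.
\end{prp}

\begin{proof}
Average $(\theta_L-\theta_{L_0})(x+iy)\,\ee(-\Tr\gamma x)$ over $x\in K_\R/\fd^{-1}$, with $y=1/\gamma$. By Lemma \ref{lem:theta},
\[
|r_L(\gamma)-r_{L_0}(\gamma)|\le(e^{2\pi}C_2)^d(\Nm\gamma)^2.
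\]
The same bound holds with $r_L(\gamma)$ replaced by its average $r(\gamma)$ over the classes in the genus, weighted by $1/|\mathrm O(L)|$.

By Siegel's theorem \cite{Si37}, $r(\gamma)$ is a product of local densities. At a prime $\fp$, the lattice $L_0$ is a sum of four hyperbolic planes, and the density is $(1-\Nm\fp^{-4})\sum_{j=0}^{v_\fp(\gamma)}\Nm\fp^{-3j}$. The theorem therefore gives the usual coefficient of the Eisenstein series of weight $4$:
\[
r(\gamma)=\Bigl(\frac{(2\pi)^4}{3!}\Bigr)^d\frac{1}{\Delta^{7/2}\zeta_K(4)}\sum_{\mathfrak a\mid\gamma}(\Nm\mathfrak a)^3
\ge\bigl(240\rho^{-7/2}\bigr)^d(\Nm\gamma)^3.
\]
Here we used $\zeta_K(4)\le\zeta(4)^d=(\pi^4/90)^d$.

It follows that $r_{L_0}(\gamma)>0$ when $[\gamma]>C_3:=e^{2\pi}C_2\rho^{7/2}/240$. If $\gamma=Q(v)$ with $v\in L_0$, then $2v\in\co_K^8$ and $8\gamma=(2v)\cdot(2v)$.
\end{proof}

\begin{thm}\label{thm:lift}
For every $\rho\ge1$ there is $R$ such that, for every even $m\ge4$, the form $F_{m,R}$ is universal over all totally real number fields $K$ with $\rd_K\le\rho$.
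\end{thm}

\begin{proof}
Choose a multiple $R$ of $8$ with $R\ge C_1\rho$ and $R>8C_3(\rho)$. Condition (C) holds by Proposition \ref{prp:covering}. Condition (S) holds by Proposition \ref{prp:squares}, applied to $R\gamma/8$. Thus $K$ is $R$-rich, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{eg}
By the theorem of Golod and Shafarevich \cite{GS}, some real quadratic fields have an infinite Hilbert class field tower. Its layers are totally real and all have the same root discriminant. So a suitable quartic form $F_{4,R}$, in $32$ variables, is universal over every layer. It is then also universal over their union, which has infinite degree.
\end{eg}

\section{Bounding the root discriminant}\label{sect:converse}

A lattice in $\R^d$ is \emph{stable} if it has covolume $1$ and each of its nonzero subgroups has covolume at least $1$ in its real span. Shapira and Weiss \cite{SW} used such lattices to produce large symmetric boxes without nonzero lattice points. We use them for the same purpose, relying on two known results.
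\begin{itemize}
\item The closure of the orbit of a lattice of covolume $1$ under the positive diagonal matrices of determinant $1$ contains a stable lattice \cite[Theorem 1.1]{SW}.
\item A stable lattice in $\R^d$ has covering radius at most $C_4\sqrt d$, with $C_4$ absolute. Regev and Stephens-Davidowitz \cite[Section 6]{RS} deduced this from the slicing conjecture, which was proved by Klartag and Lehec \cite{KL}.
\end{itemize}

\begin{lem}\label{lem:stable}
There is an absolute constant $C_5$ with the following property. For every totally real number field $K$ of degree $d$, there is $\ell\in K_\R$ with $\ell\succ0$ and $[\ell]=1$ such that at most $C_5^d$ elements $x\in\co_K$ satisfy $|x|\preceq\rd_K^{1/2}\ell$.
\end{lem}

\begin{proof}
The lattice $\rd_K^{-1/2}\co_K$ has covolume $1$, and its diagonal orbit is compact by Dirichlet's unit theorem. So $\Lambda=\rd_K^{-1/2}\ell^{-1}\co_K$ is stable for some $\ell\succ0$ with $[\ell]=1$. The Voronoi cells of the points of $\Lambda\cap[-1,1]^d$ have volume $1$ and disjoint interiors. They all lie in the ball of radius $(1+C_4)\sqrt d$, whose volume is at most $((1+C_4)\sqrt{2\pi e})^d$.
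\end{proof}

For a positive definite form $F$ in $n$ variables, let $\mu(F)>0$ be the minimum of $(\sigma F)(x)$ over all embeddings $\sigma$ and all $x\in\R^n$ with $\max_i|x_i|=1$. It does not depend on the totally real field over which $F$ is considered.

\begin{thm}\label{thm:converse}
There is an absolute constant $c$ such that, if a form $F$ of even degree $m\ge4$ is universal over a totally real number field $K$, then $\rd_K\le(6/\mu(F))^c$.
\end{thm}

\begin{proof}
Write $\mu=\mu(F)$ and $d=[K:\Q]$. We first show that symmetric boxes of bounded volume per coordinate, and of arbitrary shape, contain nonzero integers. Put
\[
\nu=\sup_{\ell\succ0,\ [\ell]=1}\ \min_{0\ne x\in\co_K}\ \max_\sigma\frac{|x_\sigma|}{\ell_\sigma}.
\]
We have $\nu\ge1$, and $\nu$ is finite by Minkowski's theorem. Given $\ell\succ0$ with $[\ell]=1$, choose $0\ne\beta\in\co_K$ with $|\beta|\preceq\nu\ell^{m/2}$. Write $\beta^2=F(x_1,\dots,x_n)$ with $x_i\in\co_K$. Some $x_i$ is nonzero, and $\mu|x_i|^m\preceq\beta^2\preceq\nu^2\ell^m$. Taking the supremum over $\ell$ gives $\mu\nu^m\le\nu^2$. As $m\ge4$, we conclude that $1\le\nu^2\le1/\mu$. Put $A=(2/\mu)^{1/2}$, so that $A>\nu\ge1$.

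Next, let $\ell$ be as in Lemma \ref{lem:stable}, and let
\[
W=\{x\in\co_K:|x|\preceq A^2\ell\}.
\]
We claim that $|W|\ge2^{d/4}$. For $0\ne x\in W$, let $J(x)$ be the set of $\sigma$ with $|x_\sigma|\le A^{-2}\ell_\sigma$. From $1\le|\Nm x|\le A^{2d-4|J(x)|}$ we get $|J(x)|\le d/2$.

Let $J$ be any set of $j=\lfloor d/4\rfloor$ embeddings. Define $\ell'_\sigma=A^{-2}\ell_\sigma$ for $\sigma\in J$, and $\ell'_\sigma=A^2\ell_\sigma$ otherwise. Then $[\ell']=A^{2-4j/d}\ge A>\nu$, so some nonzero $x\in\co_K$ satisfies $|x|\preceq\ell'$. This $x$ lies in $W$ and has $J\subset J(x)$. Since $J(x)=J(-x)$, counting the sets $J$ gives
\[
|W|\ge2\binom dj\Big/\binom{\lfloor d/2\rfloor}{j}\ge2^{j+1}\ge2^{d/4}.
\]

Finally, we use $W$ as a set of digits. Let $g=\lfloor2A^2\rfloor+1$, so that $2A^2<g\le3A^2=6/\mu$. The difference of two elements of $W$ has norm less than $g^d$ in absolute value. Hence distinct elements of $W$ are incongruent modulo $g$. Let $s\ge0$ be the largest integer with $g^s\le\rd_K^{1/2}$. The $|W|^s$ sums
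\[
x=x_0+x_1g+\dots+x_{s-1}g^{s-1},\qquad x_i\in W,
\]
are then distinct. As $A^2\le g-1$, they satisfy $|x|\preceq g^s\ell\preceq\rd_K^{1/2}\ell$. Lemma \ref{lem:stable} gives $2^{sd/4}\le C_5^d$, that is, $s\le4\log_2C_5$. Since $\rd_K<g^{2s+2}$, the theorem holds with $c=8\log_2C_5+2$.
\end{proof}

In Theorem \ref{TI:lifting}, the implication (1)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(3) follows from Theorem \ref{thm:converse}, and (3)$\Rightarrow$(1) is Theorem \ref{thm:lift}.

\section{Fields of infinite degree}\label{sect:infinite}

In a field of infinite degree, the integers required by (C) and (S) need not lie in the number field that contains the data. We produce them by Rumely's Fekete--Szeg\H o theorem with splitting conditions \cite{Ru02}, \cite{Ru13}, in the following special case. The product in the statement is that of the local capacities.

\begin{thm}[Rumely]\label{thm:rumely}
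Let $E$ be a totally real number field. For each embedding $\sigma$ of $E$, let $I_\sigma\subset\R$ be a compact interval of length $|I_\sigma|$. Let $T$ be a finite set of primes of $E$. For $\fp\in T$, put $q_\fp=\Nm\fp$, and let $\Omega_\fp$ be a union of $n_\fp\ge1$ residue classes modulo $\fp$ in the valuation ring of $E_\fp$. Suppose that
\begin{equation}\label{eq:capacity}
\prod_\sigma\frac{|I_\sigma|}4\ \prod_{\fp\in T}q_\fp^{-q_\fp/(n_\fp(q_\fp-1))}>1.
\end{equation}
Then there is an algebraic integer whose minimal polynomial $f$ over $E$ has the following properties: all roots of $\sigma f$ lie in $I_\sigma$ for every $\sigma$, and $f$ splits over $E_\fp$ with all roots in $\Omega_\fp$ for every $\fp\in T$.
\end{thm}

\begin{lem}\label{lem:extend}
Let $E_1/E$ be a Galois extension of totally real number fields, and let $R\ge5$ be an integer.
\begin{enumerate}
\item If $t,\ell\in E$, $\ell\succ0$ and $[\ell]\ge3$, then there are a totally real number field $E'$ with $E'\cap E_1=E$ and an element $x\in\co_{E'}$ with $|x-t|\preceq\ell$.
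\item If $\gamma\in\co_E^+$, then there is a totally real number field $E'$ with $E'\cap E_1=E$ such that $R\gamma$ is a sum of two squares in $\co_{E'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ consist of one unramified prime of $E$ for each conjugacy class of $\operatorname{Gal}(E_1/E)$, having that class as its Frobenius class. By Chebotarev's theorem, we may take all the $q_\fp$ as large as we like. Suppose that every $\fp\in T$ splits completely in a finite extension $E'/E$. Then every Frobenius element above $T$ fixes $E'\cap E_1$, and so $E'\cap E_1=E$.

In both parts we will have $\prod_\sigma(|I_\sigma|/4)>1$ and $n_\fp\ge(q_\fp-3)/2$. The factor at $\fp$ in \eqref{eq:capacity} then tends to $1$ as $q_\fp\to\infty$. Since $|T|$ is fixed, \eqref{eq:capacity} holds for a suitable $T$.

(1) Take $I_\sigma=[t_\sigma-\ell_\sigma,t_\sigma+\ell_\sigma]$, and let $\Omega_\fp$ be the whole valuation ring. Here $\prod_\sigma(|I_\sigma|/4)\ge3/2$. If $x$ is the integer given by Theorem \ref{thm:rumely}, then $E'=E(x)$ is as required.

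(2) Take $I_\sigma=[-\sqrt{R\gamma_\sigma},\sqrt{R\gamma_\sigma}]$, so that $\prod_\sigma(|I_\sigma|/4)\ge\sqrt5/2$. Choose $T$ coprime to $2R\gamma$. Let $\Omega_\fp$ consist of the integers $x$ of $E_\fp$ for which $R\gamma-x^2$ is a nonzero square modulo $\fp$. The conic $X^2+Y^2=R\gamma$ has at least $q_\fp-1$ affine points modulo $\fp$, and at most two of them have $Y=0$. Hence $n_\fp\ge(q_\fp-3)/2$.

Let $x$ be given by Theorem \ref{thm:rumely}. Then $y=\sqrt{R\gamma-x^2}$ is a totally real algebraic integer. By Hensel's lemma, every $\fp\in T$ splits completely in $E'=E(x,y)$.
\end{proof}

\begin{thm}\label{thm:generic}
Let $R\ge5$ be an integer. The set of $R$-rich fields is comeager in $\mathcal X$ and contains $\Qtr$. Consequently, the forms $F_{m,R}$, for even $m\ge4$, are universal over $\Qtr$ and over a comeager set of fields.
\end{thm}

\begin{proof}
Let $t,\ell\in\Qtr$ with $\ell\succ0$ and $[\ell]\ge3$, and let $\gamma$ be a totally positive algebraic integer. Put
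\begin{align*}
\mathcal U_{t,\ell}&=\{K\in\mathcal X:\ \{t,\ell\}\not\subset K,\text{ or }|x-t|\preceq\ell\text{ for some }x\in\co_K\},\\
\mathcal V_\gamma&=\{K\in\mathcal X:\ \gamma\notin K,\text{ or }R\gamma=x^2+y^2\text{ for some }x,y\in\co_K\}.
\end{align*}
These are countably many open sets. A field $K$ lying in all of them satisfies (S). It also satisfies (C). Indeed, a number field $E$ is dense in $E_\R$, so a box in $E_\R$ with $[\ell]\ge R$ contains a box with data $t',\ell'\in E$ and $[\ell']\ge3$. By Lemma \ref{lem:extend} with $E_1=E$, the field $\Qtr$ lies in all these sets.

It remains to show that each set is dense. As in \cite[Section 5]{DKMWY}, we test this on finite Galois extensions. Consider a basic open neighbourhood of a field $K_0\in\mathcal X$. Let $E_1$ be a totally real Galois number field containing the finitely many numbers that define the neighbourhood, as well as $t,\ell$ or $\gamma$, respectively. Put $E=K_0\cap E_1$. Every $K\in\mathcal X$ with $K\cap E_1=E$ belongs to the neighbourhood.

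If $E$ does not contain the data $t,\ell$ or $\gamma$, then $K_0$ itself lies in the set in question. Otherwise Lemma \ref{lem:extend} gives a field $E'$ that lies both in that set and in the neighbourhood. This proves the first assertion, and the second follows from Theorem \ref{thm:criterion}.
\end{proof}

\end{document}
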